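\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\uGL}{\mathbf{GL}}
\newcommand{\uPGL}{\mathbf{PGL}}
\newcommand{\Gm}{\mathbf{G}_{\mathbf{m}}}
\newcommand{\umu}{\boldsymbol{\mu}}
\newcommand{\Step}[1]{\smallskip\noindent{\it Step #1.}}
\DeclareMathOperator{\Spec}{Spec}
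\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Frac}{Frac}

\title{Uniform Bounds on Symbol Length over Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a $\Z[\frac1n,e^{2\pi i/n}]$-ring and let $\alpha$ be an \'etale cohomology class of degree $d\geq1$ over $B$ with coefficients in $\umu_n^{\otimes d}$. We prove that there is a number $L$ such that every specialization of $\alpha$ to an LG-ring is a sum of at most $L$ symbols. The LG-rings include all semilocal rings, and no restriction is placed on the characteristic, the dimension, the residue fields or the number of maximal ideals.

It follows that the symbol length of Azumaya algebras of degree $m$ and period $n$ over these rings is bounded in terms of $m$ and $n$ alone, which answers two questions of First. When the residue fields are large enough, the best bound is the same as for fields.

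We also show that over $d$-dimensional rings of characteristic $p$, the symbol length of Azumaya algebras of fixed degree and period $p$ grows linearly in $d$. Finally, no torsor under a nontrivial affine algebraic group over a quasi-compact quasi-separated base is versal for all $2$-dimensional schemes of finite type.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\geq 2$ be an integer, and put $\zeta=e^{2\pi i/n}$ and $\Lambda=\Z[\frac1n,\zeta]$. Two units $a,b$ in a $\Lambda$-ring $R$ define the \emph{symbol algebra}
\[
(a,b)_{n,R}=R\langle x,y\mid x^n=a,\ y^n=b,\ xy=\zeta yx\rangle .
\]
When $R$ is a field, the Merkurjev--Suslin Theorem \cite{MS} says that these algebras generate the $n$-torsion in the Brauer group of $R$. The symbol length problem asks how many of them are needed. Write $\ell_R(n,m)$ for the least $L\in\N\cup\{0,\infty\}$ such that each Azumaya $R$-algebra of degree $m$ and period dividing $n$ is Brauer equivalent to a product of at most $L$ symbol algebras. For fields, $\ell_R(n,m)$ is bounded in terms of $n$ and $m$. See \cite{Matzri} for explicit bounds over $C_r$ fields.

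The passage from fields to rings has so far been made for semilocal rings. Hoobler \cite{Hoobler} proved the Merkurjev--Suslin Theorem for them, and Kerz \cite{Kerz} treated all cohomological degrees when the ring contains an infinite field. Uniform bounds were first obtained by First \cite[Theorems~11.1, 11.2]{First} as an application of his highly versal torsors. One of his bounds depends on the number of maximal ideals of $R$. The other requires infinite residue fields and depends on a semilocal base ring. He asked whether the restriction on the maximal ideals and the restriction on the residue fields can be removed \cite[Question~11.4]{First}.

\medskip

We show that they can. In fact, uniformity holds in every cohomological degree, for every family of classes, and over a much larger class of rings. A ring $R$ is an \emph{LG-ring}, or \emph{local-global ring}, if every polynomial in $R[t_1,\dots,t_s]$ that takes a nonzero value on $(R/\frakm)^s$ for each maximal ideal $\frakm$ takes an invertible value on $R^s$. Examples are semilocal rings, arbitrary products of semilocal rings, zero-dimensional rings and the ring of all algebraic integers. Every ring has a faithfully flat extension that is an LG-ring. See \cite{EG}, \cite{MW} and, for torsors over such rings, \cite{GN}.

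A \emph{symbol} in $\HH^d_{\text{\'et}}(R,\umu_n^{\otimes d})$ is the cup product of the Kummer classes of $d$ units. Our main result is the following.

\begin{thm}\label{TH:main}
Let $B$ be a $\Lambda$-ring, let $d\geq1$ and let $\alpha\in \HH^d_{\text{\rm\'et}}(B,\umu_n^{\otimes d})$. There is $L\in\N$ such that, for every homomorphism from $B$ to an LG-ring $R$, the image of $\alpha$ in $\HH^d_{\text{\rm\'et}}(R,\umu_n^{\otimes d})$ is a sum of at most $L$ symbols.
\end{thm}

Taking $B=R$ shows that the norm residue map is surjective for every LG-ring over $\Lambda$. Taking $B$ to be the base of a versal torsor answers First's questions, and with some more work gives a sharp bound.

\begin{thm}\label{TH:Azumaya}
Let $m\in\N$, and let $\ell(n,m)$ be the supremum of $\ell_F(n,m)$ over all $\Lambda$-fields $F$. There are $L,\delta\in\N$, depending only on $n$ and $m$, such that for every LG-ring $R$ over $\Lambda$:
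\begin{enumerate}
\item[(i)] $\ell_R(n,m)\leq L$;
\item[(ii)] $\ell_R(n,m)\leq \ell(n,m)$ if $|R/\frakm|>\delta$ for every maximal ideal $\frakm$.
\end{enumerate}
\end{thm}

By (ii), any bound proved for fields holds without loss for these rings, also in mixed characteristic. For example, Belmans and Van den Bergh \cite{BV} recently showed that division algebras of degree $5$ are cyclic. Thus, when $n=5$ and $R$ is as in (ii), every Azumaya $R$-algebra of degree $5$ is Brauer equivalent to a single symbol algebra. For semilocal rings containing an infinite field, statements like (ii) follow from the work of Reichstein and Tossici \cite{RT}.

The proof of Theorem~\ref{TH:main} uses the Norm Residue Theorem for fields \cite{Voevodsky}, but not its extensions to rings. The difficulty is that an expression of $\alpha$ as a sum of symbols is valid only on an open set, and a single open set must accommodate all the maximal ideals of $R$ at once. Localizing at finitely many points, as in \cite{First}, does not achieve this, because correcting the expression at some points may spoil it at others. We first treat the generic points of all the fibers over $\Spec\Lambda$ simultaneously. We then move an arbitrary point into the resulting open set along a relative curve, and take traces. Last, we reach the small residue fields by a fixed number of quadratic or cubic extensions.

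\medskip

We also prove two results about what happens beyond LG-rings. Let $p$ be a prime. For elements $a,b$ of an $\F_p$-ring $R$, put
\[
[a,b]=R\langle x,y\mid x^p=a,\ y^p=b,\ yx-xy=1\rangle .
\]
Knus, Ojanguren and Saltman \cite{KOS} showed that these Azumaya algebras generate the $p$-torsion in $\Br(R)$ for \emph{every} $\F_p$-ring $R$. Let $\lambda_{p,m}(d)$ be the least number of them that suffices to represent any Azumaya algebra of degree $m$ and period dividing $p$ over a noetherian $\F_p$-ring of dimension $\leq d$. Over fields, Florence \cite{Florence} gave an explicit bound in terms of $m$. Over rings, there is no bound in terms of $m$ alone, and we determine the order of growth.

\begin{thm}\label{TH:char-p}
Suppose that $p\mid m$. There is $C=C(p,m)$ such that for all $d\geq1$,
\[
\left\lfloor\frac{d-p^4}{4p^2}\right\rfloor\leq\lambda_{p,m}(d)\leq Cd .
\]
\end{thm}

The second result concerns versality itself. First constructed torsors that are strongly $d$-versal for all quasi-projective schemes over an infinite field, and asked whether this is possible for all schemes of finite type \cite[Question~8.6]{First}. For quasi-separated bases, the answer is negative. This includes unipotent groups, which are precisely the groups having a torsor over a quasi-compact scheme that is weakly versal for all affine schemes \cite{FFR}.

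\begin{thm}\label{TH:no-versal}
Let $G$ be a nontrivial affine algebraic group over a field $k$, let $d\geq2$, and let $E\to X$ be a $G$-torsor over a quasi-separated $k$-algebraic space. Then $E\to X$ is not strongly $d$-versal for the class of $k$-schemes of finite type. If $X$ is quasi-compact, then $E\to X$ is not even weakly $d$-versal for this class.
\end{thm}

We do not determine the number $\ell(n,m)$, and the constants $L$ and $\delta$ that we obtain are not explicit. We also do not address the injectivity of the norm residue map.

\medskip

Section~\ref{sec:prelim} recalls facts about symbols and LG-rings. Sections~\ref{sec:traces}--\ref{sec:moving} show that symbols generate the cohomology of LG-rings with infinite residue fields. Theorem~\ref{TH:main} is proved in Section~\ref{sec:uniform} and applied to Azumaya algebras in Section~\ref{sec:Azumaya}. Sections~\ref{sec:char-p} and~\ref{sec:finite-type} contain the proofs of Theorems~\ref{TH:char-p} and~\ref{TH:no-versal}.

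\subsection*{Notation}

Rings are commutative, and an $R$-ring is a commutative $R$-algebra. For a $\Lambda$-scheme $Y$, we write $\HH^d(Y)=\HH^d_{\text{\'et}}(Y,\umu_n^{\otimes d})$, and likewise for rings. The various twists of $\umu_n$ are identified by means of $\zeta$. In Sections~\ref{sec:prelim}--\ref{sec:Azumaya}, all schemes, rings and fields are over $\Lambda$. We use without mention that $\HH^d$ commutes with filtered colimits of rings. Versality is understood as in \cite[Definition~5.1]{First}.

\section{Preliminaries on Symbols and LG-Rings}\label{sec:prelim}

Given units $a_1,\dots,a_d$ on a scheme $Y$, we write $(a_1,\dots,a_d)\in\HH^d(Y)$ for their symbol, and $\Sy^d(Y)$ for the subgroup generated by all symbols. Symbols are multiplicative in each entry and skew-symmetric. In particular, for $d\geq1$, an integer multiple of a symbol is a symbol. Moreover,
\begin{equation}\label{EQ:Steinberg}
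(a,-a)=0\qquad\text{and}\qquad(a,1-a)=0
\end{equation}
whenever the entries are units, because $-a$ and $1-a$ are norms from the covering obtained by adjoining an $n$-th root of $a$. The Norm Residue Theorem \cite{Voevodsky} says that, for a field $F$, the symbol map induces an isomorphism from the Milnor $K$-group $K^M_d(F)/n$ to $\HH^d(F)$.

A finite locally free morphism $Y'\to Y$ of degree $N$ has a trace map $\Tr:\HH^d(Y')\to\HH^d(Y)$. It commutes with base change, and its composition with pullback is multiplication by $N$ \cite[XVII, 6.2.3]{SGA4}. When $Y'\to Y$ is \'etale, the projection formula gives
\begin{equation}\label{EQ:projection}
\Tr(c_1,\dots,c_{d-1},c')=(c_1,\dots,c_{d-1},\Nr c')
\end{equation}
for units $c_i$ on $Y$ and $c'$ on $Y'$.

\medskip

We call an LG-ring $R$ \emph{rich} if $R/\frakm$ is infinite for every maximal ideal $\frakm$. The following facts are standard; see \cite{EG} and \cite{MW}. Direct factors of LG-rings are LG-rings. Finitely generated projective modules of constant rank over an LG-ring are free. For any ring $B$, the \emph{Nagata ring} $B(t)$ is rich. Here, $B(t)$ is the localization of $B[t]$ at the polynomials whose coefficients generate the unit ideal.

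\begin{lem}\label{LM:LG}
Let $R$ be an LG-ring and let $W\subseteq\bbA^s_R$ be open. If $W(R/\frakm)\neq\emptyset$ for every maximal ideal $\frakm$, then $W(R)\neq\emptyset$. In particular, this is the case if $R$ is rich and $W\to\Spec R$ is surjective.
\end{lem}

\begin{proof}
For each $\frakm$, choose a polynomial $u_\frakm$ vanishing outside $W$ and $c_\frakm\in R^s$ with $u_\frakm(c_\frakm)\notin\frakm$. Finitely many of the elements $u_\frakm(c_\frakm)$ generate the unit ideal. Let $u_1,\dots,u_r$ be the corresponding polynomials. Then $\sum_i u_i(t_1,\dots,t_s)t'_i$ takes an invertible value at some $(c,c')\in R^s\times R^r$, and $c\in W(R)$.
\end{proof}

\section{Traces of Symbols}\label{sec:traces}

The next proposition is proved by the reciprocity argument of Bass and Tate \cite{BT}, which Kerz \cite{Kerz} adapted to semilocal rings. Since we work modulo $n$, we can reach general position by multiplying by $n$-th powers.

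\begin{prp}\label{PR:trace}
Let $R$ be a rich ring, let $R'$ be a finite \'etale $R$-ring and let $d\geq 1$. Then $\Tr(\Sy^d(R'))\subseteq\Sy^d(R)$.
\end{prp}

\begin{proof}
We may assume that $R'$ has constant degree $N$, and we induct on $N$. The case $N\leq1$ is clear, so assume $N\geq 2$. Fix generators of the $R$-module $R'$. That a linear combination of them generates $R'$ as an algebra is an open condition on its coefficients, and it can be met over each geometric point of $\Spec R$. By Lemma~\ref{LM:LG}, we may therefore write $R'=R[\theta]\cong R[t]/(h)$ with $h$ monic of degree $N$.

Let $a_1,\dots,a_d\in R'^\times$. Given $z_1,\dots,z_d\in R'$, write $a_iz_i^n=f_i(\theta)$ with $\deg f_i\leq N-1$. Consider the following open conditions on $(z_1,\dots,z_d)$: each $z_i$ is invertible, the coefficient of $t^{N-1}$ in each $f_i$ is invertible, and $hf_1\cdots f_d$ is separable. After base change to an algebraically closed field, every unit of $R'$ is an $n$-th power, so the $f_i$ can be any polynomials of degree $<N$ that are coprime to $h$. Thus, the conditions can be met over each geometric point, and hence over $R$.

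Now $Z=\{h=0\}\sqcup\bigsqcup_i\{f_i=0\}\sqcup\{\infty\}$ is a closed subscheme of $\bbP^1_R$ that is finite \'etale over $R$. Relative purity \cite[XVI, \S3]{SGA4} gives an exact sequence
\[
\HH^{d+1}(\bbP^1_R-Z)\xrightarrow{\ \partial\ }\HH^d(Z)\to\HH^{d+2}(\bbP^1_R).
\]
The trace $\HH^d(Z)\to\HH^d(R)$ factors through the second map \cite[XVIII, \S1.1]{SGA4}, so $\Tr\circ\partial=0$.

Apply this to $(h,f_1,\dots,f_d)$. Its residue along $\{h=0\}$ is $\pm(a_1,\dots,a_d)$. Its residue along $\{f_i=0\}$ is a symbol, whose trace lies in $\Sy^d(R)$ by the induction hypothesis. Near $\infty$, each entry is a unit times a power of $\tau=t^{-1}$. Since $(\tau,\tau)=(\tau,-1)$, the residue along $\infty$ lies in $\Sy^d(R)$. It follows that $\Tr(a_1,\dots,a_d)\in\Sy^d(R)$.
\end{proof}

\section{Symbols at the Generic Points of the Fibers}\label{sec:generic}

Throughout this section, $Y=\Spec B$ is an integral smooth $\Lambda$-scheme, and $K=\Frac(B)(t_1,t_2,\dots)$. A variable $t=t_i$ is called \emph{new} if it does not occur in the finitely many elements chosen up to that point.

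Each irreducible component of a closed fiber of $Y\to\Spec\Lambda$ corresponds to a prime $\frakp$ of height $1$ in $B$. Let $v$ be the Gauss extension of the $\frakp$-adic valuation to $K$, let $\kappa_v$ be its residue field, and let $\calV$ be the set of all these valuations. A nonzero element of $K$ has value $0$ under all but finitely many $v\in\calV$, and
\[
v(a+bt)=\min\{v(a),v(b)\}\qquad\text{when $t$ is new.}
\]
If $b_1,\dots,b_r$ generate $\frakp$, then $\pi_v:=\sum_ib_it_i$ satisfies $v(\pi_v)=1$ and $v'(\pi_v)=0$ for all other $v'\in\calV$. For a finite subset $\Sigma\subseteq\calV$, put
\begin{align*}
U_\Sigma&=\{a\in K^\times: v(a)=0\text{ for all }v\in\calV-\Sigma\},\\
D&=\{a\in K: v(a)\geq0\text{ for all }v\in\calV\}.
\end{align*}
Note that $D^\times=U_\emptyset$.

\begin{lem}\label{LM:D}
\begin{enumerate}
\item[(i)] $D$ is a principal ideal domain. Its maximal ideals are the $\pi_vD$, and $D/\pi_vD=\kappa_v$.
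\item[(ii)] Every $\bar c\in\kappa_v^\times$ lifts to some $c\in D^\times$. If $\bar c\neq1$, we can also arrange that $1-c\in D^\times$.
\item[(iii)] $D$ is the localization of $B[t_1,t_2,\dots]$ at the polynomials lying in $U_\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each nonzero element of $D$ is a unit times a product of powers of the $\pi_v$, and $aD+bD=(a+bt)D$ when $t$ is new. Thus, $D$ is a principal ideal domain with primes $\pi_v$, and its localization at $\pi_v$ is the valuation ring of $v$.

(ii) Take any lift $c_0\in D$ and put $c=c_0+\pi_vt$ with $t$ new.

(iii) Let $a\in D$ involve only $t_1,\dots,t_s$. Let $u_1,\dots,u_r$ generate its ideal of denominators in $B[t_1,\dots,t_s]$. For each $v$, some $u_i$ has $v(u_i)=0$. Hence, $\sum_iu_it_{s+i}$ is a denominator of $a$ lying in $U_\emptyset$.
\end{proof}

The use of the Steinberg relation in Step~2 below is modeled on the treatment of discrete valuation rings by Dennis and Stein \cite{DS}.

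\begin{prp}\label{PR:D}
For all $d\geq1$, the map $\HH^d(D)\to\HH^d(K)$ is injective and $\HH^d(D)=\Sy^d(D)$.
\end{prp}

\begin{proof}
\Step{1} Since $D$ is a Dedekind domain, there is an exact sequence
\[
\HH^{d-1}(K)\to\bigoplus_v\HH^{d-2}(\kappa_v)\to\HH^d(D)\to\HH^d(K)\to\bigoplus_v\HH^{d-1}(\kappa_v).
\]
When $d\geq2$ and $c_i\in D^\times$, the symbol $(\pi_v,c_1,\dots,c_{d-2})$ has residue $\pm(\bar c_1,\dots,\bar c_{d-2})$ at $v$ and no other residues. By Lemma~\ref{LM:D}(ii) and the Norm Residue Theorem, the first map is onto. This proves the injectivity.

\Step{2} Let $\alpha\in\HH^d(D)$, and let $\Sy_\Sigma\subseteq\HH^d(K)$ be generated by the symbols with entries in $U_\Sigma$. By the Norm Residue Theorem, $\alpha_K\in\Sy_\Sigma$ for some finite $\Sigma$. Let $v\in\Sigma$, $\pi=\pi_v$ and $\Sigma'=\Sigma-\{v\}$. By induction and Step~1, it is enough to show that $\alpha_K\in\Sy_{\Sigma'}$.

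Since $U_\Sigma=U_{\Sigma'}\times\pi^\Z$, we can write $\alpha_K=\sigma_0+(\pi)\cup\sigma_1$, where $\sigma_0\in\Sy_{\Sigma'}$ and $\sigma_1$ is the image of some $\sigma\in U_{\Sigma'}^{\otimes(d-1)}$. The residue of $\alpha_K$ at $v$ vanishes, so $\sigma$ lies in the kernel of $U_{\Sigma'}^{\otimes(d-1)}\to\HH^{d-1}(\kappa_v)$. By Lemma~\ref{LM:D}(ii) and the Norm Residue Theorem, this kernel is generated by
\begin{enumerate}
\item[(a)] multiples of $n$,
\item[(b)] pure tensors having two consecutive entries $c,1-c\in D^\times$, and
\item[(c)] pure tensors having an entry $w$ with $v(1-w)>0$.
\end{enumerate}
Generators of types (a) and (b) vanish in $\HH^{d-1}(K)$. For $w$ as in (c), choose a new variable $t$ and put $y=(1-w)\pi^{-1}+wt$. Then $1-\pi y=w(1-\pi t)$, and the elements $t$, $y$, $1-\pi t$, $1-\pi y$ all lie in $U_{\Sigma'}$. By \eqref{EQ:Steinberg},
\[
(\pi,w)=(\pi,1-\pi y)-(\pi,1-\pi t)=-(y,1-\pi y)+(t,1-\pi t).
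\]
Thus, $(\pi)\cup\sigma_1\in\Sy_{\Sigma'}$.
\end{proof}

Together with Lemma~\ref{LM:D}(iii), this gives:

\begin{cor}\label{CR:dense}
For every $\alpha\in\HH^d(Y)$ with $d\geq1$, there are $s\geq1$ and an open $U\subseteq Y\times\bbA^s$, dense in every fiber over $\Spec\Lambda$, such that $\alpha|_U\in\Sy^d(U)$.
\end{cor}

\section{Moving a Section}\label{sec:moving}

We now move an arbitrary point into the open set of Corollary~\ref{CR:dense}. Doing so along a relative curve is familiar from proofs of Gersten's conjecture, e.g., \cite{GL}. We need a finite map from the curve to $\bbA^1$, and we obtain it from Zariski's classical argument for removing base points.

\begin{lem}\label{LM:curve}
Let $C$ be a smooth quasi-affine $R$-scheme of relative dimension $1$, let $x\in C(R)$, and let $\tau\in\Gamma(C,\calO_C)$ generate the ideal of $x$ near $x$. For every sufficiently large $N$, there are an open $C'\subseteq C$ containing $x$ and a finite locally free $R$-morphism $g:C'\to\bbA^1_R$ such that $g^{-1}(0)$ is the divisor $Nx$. Moreover, the fibers of $C'\to\Spec R$ are irreducible, and $g$ is generically \'etale on each of them.
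\end{lem}

\begin{proof}
We may assume that $R$ is noetherian. Embed $C$ as an open subscheme of a projective $R$-scheme $\bar C$. Then $x$ is an effective Cartier divisor on $\bar C$. Let $\mathcal I$ be the ideal sheaf of $\bar C-C$ and put $\calF_N=\mathcal I\otimes\calO(Nx)$.

The sheaf $\calF_N/\calF_{N-1}$ is supported on an affine scheme, so the maps $\HH^1(\bar C,\calF_{N-1})\to\HH^1(\bar C,\calF_N)$ in coherent cohomology are onto. These are finite modules over a noetherian ring, so the maps are bijective for large $N$. Consequently, for large $N$, every section of $\calF_N/\calF_{N-2}$ lifts to a global section of $\calF_N$. Let $f$ be a lift of $\tau^{-N}(1+\tau)$.

The sections $1$ and $f$ of $\calO(Nx)$ have no common zero. They define a morphism $1/f:\bar C\to\bbP^1_R$ whose fiber over $0$ is $Nx$ and which maps $\bar C-C$ into $\infty$. Let $g:C'\to\bbA^1_R$ be its restriction over $\bbA^1_R$. Then $C'\subseteq C$, so $g$ is both proper and quasi-affine, hence finite.

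On each geometric fiber, $g$ is a finite morphism of smooth curves. It is therefore flat on the fibers, and so it is flat. Every component of a geometric fiber maps onto $\bbA^1$, and thus contains $x$. Since the fiber is smooth, it is irreducible. Finally, the expansion of $g$ at $x$ is $\tau^N-\tau^{N+1}+\cdots$, so $dg\neq0$ in every characteristic.
\end{proof}

\begin{prp}\label{PR:moving}
Let $Y$ be a smooth affine $\Lambda$-scheme of relative dimension $e\geq1$, and let $U\subseteq Y$ be open and dense in every fiber. Let $R$ be a rich ring and let $y\in Y(R)$. Then there are a finite \'etale $R$-ring $R'$ of degree $N$ prime to $n$ and $y'\in U(R')$ such that
\[
N\cdot y^*\alpha=\Tr(y'^*\alpha)\qquad\text{for all }\alpha\in\HH^d(Y).
\]
\end{prp}

\begin{proof}
\Step{1} Put $Z=Y_R-U_R$, and embed $Y_R$ in an affine space so that $y$ is the origin. We look for linear forms $\lambda_1,\dots,\lambda_e$ such that
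\begin{enumerate}
\item[(1)] $\lambda=(\lambda_1,\dots,\lambda_e):Y_R\to\bbA^e_R$ is \'etale along $y$, and
\item[(2)] $Z\cap\{\lambda_1=\dots=\lambda_{e-1}=0\}$ is quasi-finite over $R$ at each of its points lying on $y$.
\end{enumerate}
Both conditions define open subsets in the affine space of all $\lambda$; for (2), this is the openness of the quasi-finite locus. Both hold for a general $\lambda$ over each geometric point of $\Spec R$, because the fibers of $Z$ have dimension $\leq e-1$. By Lemma~\ref{LM:LG}, a suitable $\lambda$ exists over $R$.

\Step{2} Let $C$ be the open part of $\{\lambda_1=\dots=\lambda_{e-1}=0\}\subseteq Y_R$ along which $\lambda$ is \'etale. Apply Lemma~\ref{LM:curve} with $x=y$, $\tau=\lambda_e$ and $N$ prime to $n$. Let $Z'\subseteq C'$ be the union of $Z\cap C'$ and the locus where $g$ is not \'etale. By (2) and the lemma, $Z'$ has finite fibers over $R$, and hence so does the closed set $g(Z')\subseteq\bbA^1_R$. Lemma~\ref{LM:LG} provides $c\in\bbA^1(R)$ avoiding $g(Z')$. Then $g^{-1}(c)=\Spec R'$ is finite \'etale of degree $N$ over $R$, and it comes with a morphism $y'$ to $U$.

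\Step{3} The class $\Tr_g(\alpha|_{C'})$ lies in $\HH^d(\bbA^1_R)$, which equals $\HH^d(R)$ because $n$ is invertible. Its values at $0$ and $c$ therefore agree. The value at $c$ is $\Tr(y'^*\alpha)$. Since $g^{-1}(0)$ is a nilpotent thickening of $y$, the restriction of $\alpha$ to it is the pullback of $y^*\alpha$. Thus, the value at $0$ is $N\cdot y^*\alpha$.
\end{proof}

\begin{thm}\label{TH:rich}
If $R$ is rich and $d\geq1$, then $\HH^d(R)=\Sy^d(R)$.
\end{thm}

\begin{proof}
We begin as in \cite{Hoobler}. Write $R=P/I$ with $P$ a polynomial ring over $\Lambda$, possibly in infinitely many variables, and let $P^h$ be the henselization of $P$ along $I$. By Gabber's affine base change theorem \cite{Gabber}, $\HH^d(P^h)=\HH^d(R)$. As $P^h$ is a filtered colimit of smooth $\Lambda$-rings, any class in $\HH^d(R)$ has the form $y^*\alpha$, where $Y$ is smooth and affine over $\Lambda$, $\alpha\in\HH^d(Y)$ and $y\in Y(R)$. After decomposing $R$ into a finite product, we may assume that $Y$ is integral.

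Let $U\subseteq Y\times\bbA^s$ be as in Corollary~\ref{CR:dense}. Applying Proposition~\ref{PR:moving} to $(y,0)$ shows that $N\cdot y^*\alpha$ is the trace of an element of $\Sy^d(R')$, with $N$ prime to $n$. We conclude by Proposition~\ref{PR:trace}.
\end{proof}

\section{The Uniform Bound}\label{sec:uniform}

Let $Y$ be an affine $\Lambda$-scheme of finite type and let $\alpha\in\HH^d(Y)$ with $d\geq1$. A \emph{presentation} of $\alpha$ is an open subscheme $W\subseteq Y\times\bbA^s$ such that $\alpha|_W\in\Sy^d(W)$. Given a real number $q\geq1$, we say that $W$ is \emph{$q$-surjective} if $W(F)\to Y(F)$ is onto for every finite field $F$ with $|F|>q$.

It is customary to deal with finite residue fields by passing to extensions of suitable degrees; see \cite{Kerz2}. We cannot come back using Proposition~\ref{PR:trace}, which requires infinite residue fields. In degrees $2$ and $3$, however, the trace of a symbol is given by a short formula, and we can force this formula to be defined at the points of interest.

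\begin{prp}\label{PR:descent}
Suppose that $n$ is a power of a prime $p$. Put $r=2$ if $p$ is odd and $r=3$ if $p=2$. If $\alpha$ has a $q^r$-surjective presentation, then it has a $q$-surjective presentation.
\end{prp}

\begin{proof}
\Step{1} Let $W\subseteq Y\times\bbA^s$ be $q^r$-surjective. Let $V_0$ be the scheme whose $R$-points are the triples $(y,h,w)$, where $y\in Y(R)$, $h\in R[t]$ is monic and separable of degree $r$, and $w\in(R[t]/(h))^s$ satisfies $(y,w)\in W(R[t]/(h))$. Since finite morphisms are closed, $V_0$ is an open subscheme of $Y\times\bbA^{r+rs}$.

For a $V_0$-scheme $V$, let $V'\to V$ be the \'etale covering of degree $r$ defined by $h$. Call a point of $V$ with values in a finite field $F$ \emph{inert} if $h$ is irreducible over $F$. By assumption, every $y\in Y(F)$ with $|F|>q$ lifts to an inert point of $V_0$. There is also a $Y$-morphism $V_0'\to W$, so $\alpha|_{V'_0}$ is a sum of symbols.

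\Step{2} Let $V$ be open in an affine space over $V_0$, and let $a,b$ be units on $V'$. We claim that there is an open $V_1\subseteq V\times\bbA^{2r}$ such that
\begin{enumerate}
\item[(1)] on $V_1'$, the symbol $(a,b)$ is a sum of symbols $(c,c')$ in which $c$ is a unit on $V_1$, and
\item[(2)] every inert point of $V$ lifts to $V_1$.
\end{enumerate}

Regard the coordinates of $\bbA^{2r}$ as two elements $z_1,z_2$ of $\calO[t]/(h)$, and put $a_1=az_1^n$, $b_1=bz_2^n$. Consider the first $r+1$ elements of the list $1,a_1,b_1,a_1b_1$. They lie in a free module of rank $r$. The signed maximal minors $c_0,\dots,c_r$ of their coordinate matrix therefore satisfy
\[
c_0+c_1a_1+c_2b_1+c_3a_1b_1=0,
\]
where $c_3:=0$ if $r=2$. Let $V_1$ be the open set over which $z_1$, $z_2$, $c_0,\dots,c_r$ and $c_2+c_3a_1$ are invertible. On $V_1'$, we have
\[
(a,b)=(a_1,b_1)=(a_1,-c_0-c_1a_1)-(a_1,c_2+c_3a_1).
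\]
If $\lambda,\mu$ are units on $V_1$ and $\lambda+\mu a_1$ is invertible, then \eqref{EQ:Steinberg} gives
\[
(a_1,\lambda+\mu a_1)=(\lambda^{-1},a_1)+(-\lambda\mu^{-1},1+\mu\lambda^{-1}a_1).
\]
Together with $(a_1,c_2)=(c_2^{-1},a_1)$ in the case $r=2$, this proves (1).

\Step{3} To prove (2), fix an inert $F$-point and write $F'=F[t]/(h)=F(\theta)$. Since $F$ contains a primitive $n$-th root of unity, $|F|\equiv1\bmod p$. The order $1+|F|+\dots+|F|^{r-1}$ of $F'^\times/F^\times$ is thus congruent to $r$ modulo $p$, so every element of this group is an $n$-th power. We can therefore choose $z_1,z_2\in F'^\times$ such that
\[
a_1\in F^\times\theta\qquad\text{and}\qquad
b_1\in\begin{cases}F^\times(1+\theta)& r=2,\\ F^\times(1+\theta)(1-\theta)^{-1}& r=3.\end{cases}
\]
The $r+1$ elements of Step~2 then span $F'$. Indeed, this is clear when $r=2$. When $r=3$, the characteristic is not $2$ and $\theta$ has degree $3$, so $b_1\notin F+F\theta$. It follows that $(c_0,\dots,c_r)\neq0$, and that it is the only linear relation among these elements up to a scalar. But our choice exhibits a relation all of whose $r+1$ coefficients are nonzero. Thus, $c_0,\dots,c_r\in F^\times$. Since $a_1\notin F$, we also have $c_2+c_3a_1\neq0$, and (2) follows.

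\Step{4} Apply the claim to the first two entries of each symbol occurring in $\alpha|_{V_0'}$, then to the second and third entries of each resulting symbol, and so on. After finitely many applications, we reach an open subscheme $V$ of an affine space over $V_0$ to which all inert points of $V_0$ lift, and such that $\alpha|_{V'}$ is a sum of symbols whose first $d-1$ entries are units on $V$. By \eqref{EQ:projection}, $r\alpha|_V=\Tr(\alpha|_{V'})\in\Sy^d(V)$. As $r$ is prime to $n$, the scheme $V$ is a $q$-surjective presentation of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
The sheaf $\umu_n^{\otimes d}$ is the direct sum of the sheaves $\umu_\nu^{\otimes d}$, where $\nu$ ranges over the maximal prime powers dividing $n$. The projections take symbols to symbols, and each summand is cut out by multiplication by an integer. We may therefore assume that $n$ is a prime power. We may also assume that $Y=\Spec B$ is of finite type over $\Lambda$.

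By Theorem~\ref{TH:rich}, $\alpha$ becomes a sum of symbols over the Nagata ring $B(t)$. Hence, there is $u\in B[t]$, with coefficients generating the unit ideal, such that $\{u\neq0\}\subseteq Y\times\bbA^1$ is a presentation of $\alpha$. It is $q$-surjective for $q=\max\{1,\deg u\}$. Choose $j$ with $q^{1/r^j}<2$ and apply Proposition~\ref{PR:descent} $j$ times. This gives a presentation $W\subseteq Y\times\bbA^s$ such that $W(F)\to Y(F)$ is onto for \emph{every} finite field $F$.

The image of $W$ in $Y$ is open and contains all closed points, so it is $Y$. Thus, $W(F)\to Y(F)$ is onto for infinite fields $F$ as well. By Lemma~\ref{LM:LG}, $W(R)\to Y(R)$ is onto for every LG-ring $R$. Now write $\alpha|_W$ as a sum of $L$ symbols.
\end{proof}

\section{An Application to Azumaya Algebras}\label{sec:Azumaya}

As in \cite[Proposition~9.4]{First}, let $G=\uGL_m/\umu_n$, viewed as a $\Lambda$-group. It is reductive, so it is a closed subgroup of some $\uGL_N$, and $X=\uGL_N/G$ is an affine scheme \cite[Theorems~2.3, 2.4]{First}. The scheme $X$ is integral and smooth over $\Lambda$.

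The $G$-torsor $\uGL_N\to X$ determines a class $\alpha\in\HH^2(X)$, namely, the obstruction to lifting it to $\uGL_m$. It also determines an Azumaya algebra $\calA$ of degree $m$. The map $\HH^2(-)\to\HH^2_{\text{\'et}}(-,\Gm)$ takes $\alpha$ to the class of $\calA$. It takes $(a,b)$ to the class of the symbol algebra $(a,b)_n$, up to a sign that depends on conventions. Over a field, this map is injective.

Let $R$ be an LG-ring, and let $A$ be an Azumaya $R$-algebra of degree $m$ and period dividing $n$. The obstruction to lifting the $\uPGL_m$-torsor of $A$ to $G$ is $n[A]=0$. The $\uGL_N$-torsor induced by such a lift is trivial, because $R$ is an LG-ring. Thus,
\begin{equation}\label{EQ:versal}
A\cong x^*\calA\qquad\text{for some }x\in X(R).
\end{equation}
Theorem~\ref{TH:Azumaya}(i) now follows by applying Theorem~\ref{TH:main} to $\alpha$.

For part (ii), we need a version of Proposition~\ref{PR:D} that does not increase the number of symbols. We use the notation of Section~\ref{sec:generic} with $Y=X$.

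\begin{lem}\label{LM:sharp}
Let $\beta\in\HH^2(D)$. If $\beta_K$ is a sum of $L$ symbols, then so is $\beta$.
\end{lem}

\begin{proof}
Write $\beta_K=\sum_{i=1}^L(a_i,b_i)$ with all entries in $U_\Sigma$, and let $v\in\Sigma$. By induction and Proposition~\ref{PR:D}, it is enough to find an expression of the same length with entries in $U_{\Sigma-\{v\}}$.

The identities $(a,b)=(b^{-1},a)=(a,(-a)^{\pm1}b)$ let us run the Euclidean algorithm on the pair $v(a_i),v(b_i)$. We may thus assume that $v(b_i)=0$ for all $i$. In the same way, the identity
\[
(a,b)+(a',b')=(aa'^{\pm1},b)+(a',b'b^{\mp1})
\]
lets us assume further that $v(a_i)=0$ for $i\geq2$. All entries remain in $U_\Sigma$.

Put $e=v(a_1)$, $g=\gcd(e,n)$ and $n'=n/g$. The residue of $\beta_K$ at $v$ vanishes, so $\bar b_1^e$, and hence $\bar b_1^g$, is an $n$-th power in $\kappa_v$. Every $g$-th root of unity in $\kappa_v$ is a power of $\zeta^{n'}$, so $\bar b_1=\bar c^{\,n'}$ for some $c\in D^\times$. Choose a new variable $t$ and put
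\[
w=(c+\pi_vt)^{n'}-b_1 .
\]
Inspecting the coefficients of $w$ as a polynomial in $t$ shows that $w\in U_\Sigma$ and $v(w)=1$. The element $w$ is a norm from $K[z]/(z^{n'}-b_1)$. Therefore, $w^g$ is a norm from $K[z]/(z^n-b_1)$, and $(w^g,b_1)=0$. Since $g\mid e$, we may replace $a_1$ with $a_1w^{-e}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:Azumaya}(ii)]
Over the function field of $X$, the class $\alpha$ is a sum of $\ell(n,m)$ symbols. By Lemmas~\ref{LM:sharp} and~\ref{LM:D}(iii), the same is true over an open $U\subseteq X\times\bbA^s$ that meets every fiber over $\Spec\Lambda$. Let
\[
W=\{(x,g,w)\in X\times\uGL_N\times\bbA^s : (gx,w)\in U\},
\]
which is open in $X\times\bbA^{N^2+s}$. Since $\uGL_N$ acts on the torsor $\uGL_N\to X$, the pullbacks of $\alpha$ along $x$ and $gx$ agree. Thus, $\alpha|_W$ is a sum of $\ell(n,m)$ symbols.

The group $\uGL_N$ acts transitively on the geometric fibers of $X$, so $W\to X$ is surjective. The complement of $W$ is cut out by finitely many polynomials with coefficients in $\Gamma(X,\calO_X)$. Let $\delta$ bound their degrees. Then $W(F)\to X(F)$ is onto for every field $F$ with $|F|>\delta$. We finish by \eqref{EQ:versal} and Lemma~\ref{LM:LG}.
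\end{proof}

\begin{que}
Does Theorem~\ref{TH:Azumaya}(ii) hold without any assumption on the residue fields?
\end{que}

\section{Symbol Length in Characteristic $p$}\label{sec:char-p}

In this section, schemes are over $\F_p$. We use the following case of \cite[Theorem~8.1]{First}. If $G\subseteq\uGL_N$ is reductive and $d\geq1$, then
\[
X_d(G)=\uGL_{N+d}/(G\times\uGL_d)
\]
is smooth and affine, and it carries a $G$-torsor that specializes to every $G$-torsor over a noetherian ring of dimension $\leq d$. Note that $X_d(G)$ is integral of dimension at most $N^2+2Nd$.

The next lemma is a variant of Forster's bound on the number of generators of a module.

\begin{lem}\label{LM:forms}
Let $X=\Spec B$ be smooth and integral of dimension $e$. Then there are $b_1,\dots,b_{2e}\in B$ whose differentials generate $\Omega^1_B$.
\end{lem}

\begin{proof}
We choose $b_1,\dots,b_j$ so that, for each $i<e$, the locally closed set where $db_1,\dots,db_j$ have rank $i$ has dimension $\leq e-j+i$. This holds for $j=0$. Given $b_1,\dots,b_j$, pick a closed point in each irreducible component of each of these sets. The fiber of $\Omega^1_B$ at a closed point $\frakm$ is $\frakm/\frakm^2$. By the Chinese Remainder Theorem, there is $b_{j+1}$ that raises the rank at all the chosen points, and the dimension estimates follow for $j+1$. When $j=2e$, all of these sets are empty.
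\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:char-p}]
\Step{1} We begin with the upper bound. Embed $G=\uGL_m/\umu_p$ in some $\uGL_N$. As in Section~\ref{sec:Azumaya}, every Azumaya algebra of degree $m$ and period dividing $p$ comes from a $G$-torsor. It is therefore enough to consider the algebra $\calA$ over $X_d(G)=\Spec B$.

By \cite{KOS}, $\calA$ is Brauer equivalent to some product $\bigotimes_j[a'_j,b'_j]$. The class of such a product over $\Frac B$ depends only on the form $\sum_ja'_j\,db'_j$ \cite[Theorem~9.2.4]{GS}. The same holds over $B$, because $\Br(B)\to\Br(\Frac B)$ is injective for a regular domain. By Lemma~\ref{LM:forms}, the form can be rewritten with $2\dim B$ terms. Hence, $\lambda_{p,m}(d)\leq2N^2+4Nd$.

\Step{2} For the lower bound, we may assume $m=p$ by passing to matrix algebras. Let $r\geq1$. Embed $\uPGL_p$ in $\uGL_{p^2}$, and let $\calA$ now be the Azumaya algebra of degree $p$ over $X=X_{2r}(\uPGL_p)$. Suppose that $\calA$ is Brauer equivalent to $A'=\bigotimes_{i=1}^L[a_i,b_i]$. Since $\dim X\leq p^4+4p^2r$, it is enough to prove that $L\geq r$.

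We have $A'\otimes\calA^{\mathrm{op}}\cong\End(E)$ for a vector bundle $E$ on $X$. Every character of $\uPGL_p\times\uGL_{2r}$ extends to $\uGL_{p^2+2r}$, so $\Pic X=0$ \cite[Proposition~6.10]{Sansuc}. In particular, $\det E$ is trivial.

\Step{3} Let $Y$ be the affine scheme of idempotent $(r+1)\times(r+1)$ matrices of rank $1$. It has dimension $2r$ and is an affine space bundle over $\bbP^r$. Let $\calL$ be the pullback of $\calO(1)$. Then there is an isomorphism $\deg:\Pic Y\to\Z$ with $\deg\calL=1$, and
\[
K_0(Y)=\Z[t]/(t^{r+1}),\qquad\text{where }1+t=[\calL].
\]
Put $V=\calL\oplus\calO_Y^{p-1}$. By versality, there is $f:Y\to X$ with $f^*\calA\cong\End(V)$. By Morita theory, $f^*E\cong F\otimes V^\vee$ for a vector bundle $F$ of rank $p^L$ with $\End(F)\cong f^*A'$. The triviality of $\det E$ gives $p\deg(\det F)=p^L$.

Let $\varphi$ be the absolute Frobenius morphism of $Y$. We have $\varphi^*[a,b]=[a^p,b^p]$. Replacing the generators $x,y$ with $x-a,y-b$ identifies this algebra with $[0,0]$, which is the algebra of $p\times p$ matrices. Thus, $\End(\varphi^*F)$ is a matrix algebra, and $\varphi^*F\cong M^{\oplus p^L}$ for a line bundle $M$. Comparing degrees gives $M\cong\calL$.

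The map $\varphi^*$ acts on $K_0(Y)\otimes\Q$ as the ring automorphism $1+t\mapsto(1+t)^p$. It follows that
\[
[F]=p^L(1+t)^{1/p}.
\]
The coefficient of $t^r$ on the right is $p^{L-r}\prod_{i=0}^{r-1}(1-ip)/r!$. It must be an integer, so $L\geq r$.
\end{proof}

\section{Versality for Schemes of Finite Type}\label{sec:finite-type}

We finish by proving Theorem~\ref{TH:no-versal}. The proof exploits the fact that a quasi-compact quasi-separated space can fail to be separated only by a bounded amount.

\begin{lem}\label{LM:extensions}
Let $X$ be a quasi-compact quasi-separated algebraic space. There is $c\in\N$ such that, for every discrete valuation ring $O$, the fibers of $X(O)\to X(\Frac O)$ have at most $c$ elements.
\end{lem}

\begin{proof}
Choose an \'etale surjection $U\to X$ with $U$ affine. It is quasi-compact, so the cardinality of its geometric fibers is bounded by some $c$. A point $x\in X(O)$ lifts to $U(O^{\mathrm{sh}})$, and any lift determines $x$. A lift is in turn determined by its restriction to $\Frac O^{\mathrm{sh}}$, and there are at most $c$ possibilities for this restriction over a given point of $X(\Frac O)$.
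\end{proof}

We will also use pinching \cite[Th\'eor\`emes~2.2, 5.4]{Ferrand}. For quasi-projective $k$-schemes, the pushout of a closed immersion along a finite morphism is a $k$-scheme of finite type. Flat affine schemes, and hence $G$-torsors, can be glued along such a pushout.

\begin{proof}[Proof of Theorem~\ref{TH:no-versal}]
If $E\to X$ is strongly $d$-versal, then applying the definition to the trivial torsor over $\Spec k$ gives a universally schematically dominant morphism $\bbA^s_k\to X$. Such a morphism is surjective, so $X$ is quasi-compact. It is therefore enough to assume that $X$ is quasi-compact and to find a $G$-torsor over a $2$-dimensional $k$-scheme of finite type that is not a pullback of $E$.

\Step{1} Since $G$ is nontrivial, there is a finite extension $k'/k$ with $G(k')\neq1$ or $\operatorname{Lie}(G_{k'})\neq0$. Hence, there are a subscheme $T\subseteq\bbP^1_{k'}$ of length $2$ and an element $\gamma\in G(T)$ not coming from $G(k')$. From now on, products and the schemes $\bbA^1$, $\bbP^1$ are over $k'$.

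Let $\nu:\bbP^1\to Z$ be the pinching of $T$ to $\Spec k'$, and let $P$ be the $G$-torsor over $Z$ obtained by gluing trivial torsors using $\gamma$. Since $G(\bbP^1)=G(k')$, the torsor $P$ is nontrivial. It is trivial over the singular point, so it is not pulled back from $\Spec k'$.

\Step{2} Let $s$ be the coordinate of $\bbP^1$, and define $\nu_i:\bbP^1\to Z$ by $\nu_i(s)=\nu(s^i)$. Let $Y_i$ be the scheme obtained by gluing $\bbA^1\times\bbP^1$ to $\bbA^1\times Z$ along $\nu_i:\{0\}\times\bbP^1\to\{0\}\times Z$. Since $\nu_i^*P$ is trivial, the trivial torsor over $\bbA^1\times\bbP^1$ and the pullback of $P$ to $\bbA^1\times Z$ glue to a torsor over $Y_i$.

Each $Y_i$ contains the open subscheme $Y^\circ=(\Gm\times\bbP^1)\sqcup(\Gm\times Z)$, and the restriction of our torsor to $Y^\circ$ does not depend on $i$. With $c$ as in Lemma~\ref{LM:extensions}, glue $Y_1,\dots,Y_{c^2+1}$ along $Y^\circ$. This gives a $2$-dimensional scheme $Y$ of finite type with a $G$-torsor $E'$.

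\Step{3} Suppose that $E'\cong f^*E$ for some $f:Y\to X$. For each $i$, we get morphisms $\bbA^1\times\bbP^1\to X$ and $\bbA^1\times Z\to X$, which are independent of $i$ at the generic points. Restrict them to the local rings at the generic points of $\{0\}\times\bbP^1$ and $\{0\}\times Z$. By Lemma~\ref{LM:extensions}, there are $i\neq j$ for which both restrictions agree.

Let $g:Z\to X$ be the restriction of $f$ to $\{0\}\times Z\subseteq Y_i$. Then $g^*E\cong P$, and $g\circ\nu_i=g\circ\nu_j$ at the generic point of $\bbP^1$. Let $x$ be the image of the generic point of $Z$. Since $X$ is quasi-separated, $x$ has a residue field $k(x)$, which $g$ embeds in $k'(s)$. Every $a\in k(x)$ satisfies $a(s^i)=a(s^j)$, so $k(x)\subseteq k'$. Thus, $x$ is a closed point. Since $Z$ is integral, $g$ factors as $Z\to\Spec k'\to\Spec k(x)\to X$. This means that $P$ is pulled back from $\Spec k'$, contrary to Step~1.
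\end{proof}

The scheme $Y$ in the proof is not separated, which leaves the following.

\begin{que}
Does Theorem~\ref{TH:no-versal} remain true for the class of separated $k$-schemes of finite type, when $d$ is large?
\end{que}

\end{document}
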